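\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{framed}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Subquartic Extended Formulations for Sparsity Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For fixed $k<\ell\leq 2k-1$, we prove that the base polytope of the
$(k,\ell)$-sparsity matroid of a graph $G=(V,E)$ has an extended formulation of size
$O(|V|^{19/5}\log^3|V|)$.
The known bounds, $O(|V|^2|E|)$ by Iwata et al.\ and $O(|E|^2)$ by Conforti et al.,
are both of order $|V|^4$ for dense graphs.
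Our communication protocol replaces a vertex by a fingerprint, and still computes
the slack exactly in expectation.
For Laman graphs, we also show that a symmetric protocol cannot beat the order $|V|^4$.
\end{abstract}

\section{Introduction}

Fix integers $k,\ell$ with $0\leq \ell\leq 2k-1$ and a simple graph $G=(V,E)$.
For an edge set $F$ and $X\subseteq V$, write $F(X)$ for the set of edges of $F$ with both ends in $X$.
The set $F$ is \emph{$(k,\ell)$-tight} if $|F(X)|\leq k|X|-\ell$ whenever $|X|\geq 2$, with equality
for $X=V$.
The family $\FF_{k,\ell}(G)$ of $(k,\ell)$-tight subsets of $E$, which we assume to be nonempty,
consists of the bases of the \emph{$(k,\ell)$-sparsity matroid} of $G$.
Spanning trees are the case $(1,1)$. Laman graphs, the minimally rigid graphs in the plane,
are the case $(2,3)$.

The convex hull $P_{k,\ell}(G)$ of the incidence vectors of these bases has the description \cite{frank}
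\[
P_{k,\ell}(G)=\left\{x\in\R^E_{\geq0}\,\middle|\,
\begin{array}{l}
x(E(X))\leq k|X|-\ell \quad\text{for all } X\subseteq V,\ |X|\geq2,\\
x(E)=k|V|-\ell
\end{array}\right\}.
\]
An \emph{extended formulation} of a polytope is another polytope that projects linearly onto it,
and its \emph{size} is its number of facets.

Iwata, Kamiyama, Katoh, Kijima and Okamoto \cite{ikkko} gave extended formulations of $P_{k,\ell}(G)$
of size $O(|V||E|)$ for $k\geq\ell$, and of size $O(|V|^2|E|)$ for $k<\ell$.
The first bound leaves little room in general, since Pelleriti and Pokutta \cite{pp} proved a
near-cubic lower bound for the spanning tree polytope of the complete graph.
Conforti, Kaibel, Walter and Weltge \cite{ckww} improved the second bound to
$O(|E|(|V|+|E|))=O(|E|^2)$.
For dense graphs this is still of order $|V|^4$, and we know of no smaller bound, even for Laman graphs.

This paper lowers the exponent.
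For every fixed $k<\ell\leq 2k-1$, we give an extended formulation of size
\[
O(|V|^{19/5}\log^3|V|).
\]
This improves on \cite{ckww} as soon as $|E|$ grows faster than $|V|^{19/10}\log^{3/2}|V|$.
We do not reach $O(|V||E|)$, and we do not know whether that bound holds for $k<\ell$.
We do show that it cannot be reached symmetrically: for Laman graphs,
the quartic protocol of \cite{ikkko} is optimal among protocols that are invariant under relabeling the vertices.

Like \cite{ikkko}, we use the randomized protocols of Faenza et al.\ \cite{ffgt}.
The protocol of \cite{ikkko} names four vertices, namely two roots and the ends of an edge.
Ours names three vertices and a fingerprint of a fourth.
We arrange that the errors caused by fingerprints fall only on configurations that force a positive slack,
and then pay for the errors out of that slack.

Several ingredients have earlier sources.
Kaibel, Pashkovich and Theis \cite{kpt} used hashing to build small asymmetric formulations.
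Polynomial fingerprints are standard in communication complexity \cite{kn}.
The idea of locating an absent vertex coarsely, relative to a present one, comes from
Khoshkhah and Theis \cite{kt}.
Lemma \ref{lem:dec} below is a variant of known connections of sparsity with tree decompositions \cite{st}
and with rooted connectivity \cite{dm}.

\section{Protocols given by tests}

Alice holds a set $X\subseteq V$ with $|X|\geq2$, and Bob holds $F\in\FF_{k,\ell}(G)$.
They want a non-negative output whose expectation is the slack
\[
S_F(X)=k|X|-\ell-|F(X)|.
\]
A \emph{test} is a non-negative function of $X$.
Suppose that $\TT$ is a finite family of tests, and that every $S_F$ can be written as
$\sum_{t\in\TT}\alpha_t t$ with $\alpha_t\geq0$.
Let $A>0$ be a common upper bound on the sums $\sum_t\alpha_t$.
Then Bob can send the name of $t$ with probability $\alpha_t/A$, and Alice can output $A\,t(X)$,
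or $0$ if no test is named.
We use the following form of the results of Yannakakis \cite{yannakakis} and Faenza et al.\ \cite{ffgt}.

\begin{proposition}
\label{prop:tests}
If every $S_F$ is a non-negative combination of the tests in $\TT$, then $P_{k,\ell}(G)$ has an
extended formulation of size at most $|\TT|+|E|$.
\end{proposition}

Indeed, discard the tests that are identically zero, and take the inequalities $x\geq0$, $\alpha\geq0$ with
the equations $x(E)=k|V|-\ell$ and $k|X|-\ell-x(E(X))=\sum_t\alpha_t t(X)$ for all $X$.

From now on $d=\ell-k\geq1$, and constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$.
Let $z_v(X)$ be $1$ if $v\in X$ and $0$ otherwise.
We put $z_Y=\prod_{v\in Y}z_v$ and $z(Y)=\sum_{v\in Y}z_v$.

Bob will sometimes modify his graph, so we define $S_H$ by the same formula for a loopless multigraph $H$ on $V$.
For $r\in V$, call $H$ \emph{$r$-sparse} if $S_H(X)\geq0$ whenever $r\in X$ and $|X|\geq2$,
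and \emph{$r$-tight} if moreover $S_H(V)=0$.
For a tree $T$ on $V-r$, let
\[
\sigma_T=z(V-r)-\sum_{uv\in T}z_uz_v-1.
\]
This is the number of components of $T[X-r]$, minus one.

\begin{lemma}
\label{lem:dec}
\begin{enumerate}
\item[(a)] Every $r$-sparse multigraph is contained in an $r$-tight one.
\item[(b)] If $H$ is $r$-tight and $y\neq r$, then $H$ has an orientation with in-degree $0$ at $r$,
$k-d$ at $y$, and $k$ elsewhere.
\item[(c)] If $H$ is $r$-tight, then it splits into trees $T_1,\dots,T_d$ on $V-r$ and an oriented part $R$,
with no arc entering $r$, such that for all $X\ni r$
\begin{equation}
S_H=\sum_{(u,v)\in R}z_v(1-z_u)+\sum_{i=1}^d\sigma_{T_i}.
\label{eq:dec}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H$ be maximal $r$-sparse and fix $y\neq r$.
For each $v\neq y$, the edge $yv$ cannot be added, so some set of slack $0$ contains $r,y,v$.
By submodularity of $S_H$, the union $V$ of these sets has slack $0$.

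(b) By Hakimi's theorem \cite{hakimi}, in-degrees $m(v)\geq0$ can be realized if and only if
$m(V)=|H|$ and $m(X)\geq|H(X)|$ for all $X$.
The equation is clear. If $X-r\neq\emptyset$, then $|H(X)|\leq|H(X+r)|\leq k|X-r|-d\leq m(X)$.

(c) Orient $H$ as in (b).
In $H-r$, a nonempty set $Y\not\ni y$ is entered by $k|Y|-|H(Y+r)|\geq d$ arcs.
By Edmonds' theorem \cite{edmonds}, this condition yields $d$ arc-disjoint spanning arborescences
of $H-r$ rooted at $y$.
The remaining arcs have in-degree $k-d$ at every vertex other than $r$, which gives (\ref{eq:dec}).
\end{proof}

\section{A protocol for sparsity matroids: when $X$ is not rainbow}
\label{sec:easy}

We may assume that $n=|V|$ is large and that $V=\{0,1\}^\lambda$.
To arrange the latter, Bob adds fewer than $n$ new vertices, each joined to $k$ old ones.
This keeps $F$ tight and does not change the slack of Alice's set.
We choose
\[
L=\lceil n^{1/5}\rceil,\qquad \text{a prime } p\in[L\lambda^2,2L\lambda^2],\qquad \delta=4/p,
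\]
and let $s=2^j$ be the largest power of two with $s\leq\gamma L/\lambda^2$.
The constant $\gamma=\gamma(k)\leq1/8$ will be fixed in Section \ref{sec:feas}.
Note that $4s\leq L$ and $s\delta\leq1/2$.

The first $j$ bits divide $V$ into $s$ \emph{classes}.
A set is \emph{rainbow} if it has at most one vertex in each class.
If $X$ is not rainbow, the players run the protocol of \cite{ikkko} with both roots in one class.

\begin{framed}
\noindent{\bf Protocol C}
\begin{description}
\item[Step 1:] Alice names two vertices $r,y\in X$ of the same class.
\item[Step 2:] Bob orients $F$ by Lemma \ref{lem:dec}(b) and names a uniformly random arc.
\item[Step 3:] The output is $kn-\ell$ if this arc enters $X$, and $0$ if it does not.
\end{description}
\end{framed}

The in-degrees in $X$ add up to $k|X|-\ell$, so exactly $S_F(X)$ arcs enter $X$.
The tests are the functions $z_v(1-z_u)$, multiplied by the indicator that Alice chooses $(r,y)$.
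There are at most $n^4/s=O(n^{19/5}\lambda^2)$ of them.

\section{A protocol for sparsity matroids: when $X$ is rainbow}

In this section all functions are restricted to rainbow sets $X$ with $|X|\geq2$.
In particular $|X|\leq s$.
The following objects are fixed in advance and do not depend on $F$.

\paragraph{Guards and blocks.}
A \emph{guard} is the empty set, a subcube of $V$ given by fixing the first $i$ bits for some $1\leq i\leq j$,
or a subcube given by fixing the first $j$ bits and one further bit.
Flipping the last fixed bit of a nonempty guard $Z$ gives a guard $Z^*$, and we put $\emptyset^*=V$.
There are $O(s\lambda)$ guards, and each vertex lies in $Z^*$ for $\lambda+1$ of them.
Let $\xi_Z$ be the indicator of $X\cap Z=\emptyset$.

Partition each set $Z^*$, including $V$, into \emph{blocks}, each consisting of $s$ vertices of one class.
Let $\BB(r,Z)$ consist of the blocks of $V$ if $r\in Z^*$, and of the blocks of $Z^*$ otherwise.
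In both cases we omit the blocks in the class of $r$.
Let $V(r,Z)$ be the union of the blocks in $\BB(r,Z)$, and put $\zeta_{r,Z}=z_r\,\xi_Z\,z(V(r,Z))$.
Then
\begin{equation}
\zeta_{r,Z}\leq s\,z_r\xi_Z
\qquad\text{and}\qquad
\sum_{Z'\supseteq Z}\zeta_{r,Z'}\geq z_r\xi_Z .
\label{eq:guard}
\end{equation}
To see the second inequality, suppose that $r\in X$ and $X\cap Z=\emptyset$,
and let $Z'\supseteq Z$ be a maximal guard that misses $X$.
Since $Z'\cup Z'^*$ is $V$ or a larger guard, $X$ meets $Z'^*$, and hence $\zeta_{r,Z'}(X)\geq1$.

\paragraph{Cells.}
As $p^5\geq n$, we can give the vertices distinct polynomials $h_v$ of degree at most $4$ over $\mathbb{F}_p$.
A \emph{cell} is a set $\{v\in I\mid h_v(q)=q'\}$, where $I$ is a class and $q,q'\in\mathbb{F}_p$.
Each vertex $v$ lies in one cell $C$ for each $q$. Let $\hat z_v$ be the average of $z(C)$ over these $p$ cells.
Then $\hat z_v-z_v$ is a combination of the $z_a$, with $a\neq v$ in the class of $v$,
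whose coefficients lie in $[0,\delta]$. Hence $\hat z_v\leq z_v+\delta$.

\paragraph{Labels.}
Give each vertex at most $2\lambda+1$ \emph{labels} from $\{1,\dots,4L\}$, so that in every set of at most $2L$ vertices,
the vertices can select pairwise distinct labels from their own.
Such an assignment exists. With independent uniform labels, Hall's condition fails with probability at most
$\sum_{i=1}^{2L}n^i(4L)^i2^{-(2\lambda+1)i}<1$.
A \emph{subcell} of a cell $C$ consists of the vertices of $C$ that carry a given label.

\paragraph{Tests.}
Let $a,b,c$ range over vertices, not necessarily distinct, $Z$ over guards, and $C$ over cells.
Our tests are the following.
\begin{description}
\item[(T1)] $z_az_bz_c\,\xi_Z\,z(B)$, where $B\in\BB(c,Z)$.
\item[(T2)] $z_az_bz_c\,\xi_Z\,g$, where $c\in Z^*$, and $g$ is $z(C')$, $z(C)-z(C')$ or $1-z(C)$
for a subcell $C'$ of $C$.
\item[(T3)] $z_az_b\,g_1g_2g_3$, where $g_1\in\{z_c,1-z_c\}$, $g_2\in\{\xi_Z,1-\xi_Z\}$ and
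$g_3\in\{z(C),1-z(C)\}$.
\item[(T4)] $z_az_b\,g$, where $g$ is one of
\[
z_c\xi_Z(s-|X|),\quad
\xi_Z(z_c+\delta-\hat z_c),\quad
s\,z_c\xi_Z-\zeta_{c,Z},\quad
\sum_{Z'\supseteq Z}\zeta_{c,Z'}-z_c\xi_Z.
\]
\end{description}
They are non-negative by the remarks above.
The four families have $O(n^4\lambda/s)$, $O(n^3\lambda sp^2L)$, $O(n^3\lambda s^2p^2)$ and $O(n^3s\lambda)$ members,
respectively. The total is $O(n^{19/5}\lambda^3)$.
Finally, let
\[
W=\sum_r\zeta_{r,\emptyset}+\frac1{s\lambda}\sum_r\sum_{Z\neq\emptyset}\zeta_{r,Z},
\]
so that $W(X)\geq|X|(|X|-1)>0$.

\begin{framed}
\noindent{\bf Protocol D}
\begin{description}
\item[Step 1:] Bob writes $WS_F=\sum_t\alpha_t t$ with $\alpha_t\geq0$, using the tests (T1)--(T4).
\item[Step 2:] Bob names $t$ with probability $\alpha_t/A$, where $A$ is a large number agreed in advance.
\item[Step 3:] Alice outputs $A\,t(X)/W(X)$, or $0$ if no test is named.
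\end{description}
\end{framed}

The work lies in showing that Step 1 can be performed.
Fix $F$, and fix a linear functional $\ev{\cdot}$ on functions of $X$ that is non-negative on every test.
By Farkas' lemma, it suffices to prove
\begin{equation}
\ev{WS_F}\geq0.
\label{eq:goal}
\end{equation}
By (T3), we have $0\leq\ev{z_az_bz_c\xi_Z}\leq\ev{z_az_bz_c}$, which we use without further mention.
The constants in the proof of (\ref{eq:goal}) do not depend on $\gamma$.

\subsection{Tight sets}

A set $M\subseteq V$, rainbow or not, is \emph{tight} if $|M|\geq2$ and $S_F(M)=0$.
Every vertex of a tight set $M$ meets an edge of $F(M)$.
We use the standard uncrossing property, which is the case of equality in the submodular inequality
(see, e.g., \cite{ls}).
If $M,M'$ are tight and $|M\cap M'|\geq2$, then $M\cap M'$ and $M\cup M'$ are tight and
\[
F(M\cup M')=F(M)\cup F(M').
\]
So every set $Y$ with $|Y|\geq2$ lies in a unique minimal tight set $\cl(Y)$.

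The \emph{sides} of a triple $\{a,b,c\}$ are $\cl(ab)$, $\cl(bc)$ and $\cl(ca)$.
The triple is \emph{hinged} if every two of its sides share exactly one vertex.

\begin{lemma}
\label{lem:sides}
If a triple $\tau$ is not hinged, then every two vertices of $\cl(\tau)$ lie in a common side.
\end{lemma}

\begin{proof}
Two sides that share two vertices have union $\cl(\tau)$.
If this happens for all three pairs of sides, then each vertex of $\cl(\tau)$ lies in two sides, and we are done.
Otherwise we may assume that $|\cl(ab)\cap\cl(ca)|\geq2$ and $\cl(ab)\cap\cl(bc)=\{b\}$.
An edge of $\cl(bc)$ at $b$ lies in $\cl(ab)$ or $\cl(ca)$, and it cannot lie in $\cl(ab)$.
Thus $b\in\cl(ca)$, and $\cl(\tau)=\cl(ca)$.
\end{proof}

\begin{lemma}
\label{lem:own}
One can choose an \emph{owner} in each hinged triple so that every vertex owns $O(\lambda)$ triples.
\end{lemma}

\begin{proof}
Orient $F$ by Lemma \ref{lem:dec}(b), and add arcs from an external node to make all in-degrees $k$.
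Then exactly $\ell$ arcs enter each tight set.
Since $\ell<2k$, each side $\cl(ab)$ contains both ends of an arc with head $a$ or $b$.

\emph{Claim. For edges $e,e'$ at $c$, at most $2\ell$ hinged triples $\{a,b,c\}$ have $e$ in $\cl(ca)$ and $e'$ in $\cl(cb)$.}

Let these triples be $\{a_i,b_i,c\}$, and put $U=\bigcup_i\cl(ca_i)$ and $U'=\bigcup_i\cl(cb_i)$.
By uncrossing, $U$ and $U'$ are tight, $e'\notin F(U)$, and $e\notin F(U')$.
Let $N$ be a tight set that contains $a_i,b_i$ but not $c$.
If $|N\cap U|\geq2$, then $N\cup U$ is tight, so it contains $\cl(cb_i)$ and hence $e'$.
This is impossible, as $e'$ lies in neither $N$ nor $U$.
Therefore $N\cap U=\{a_i\}$, and likewise $N\cap U'=\{b_i\}$.
It follows that each $\cl(a_ib_i)$ contains an arc entering $U$ or $U'$.
It also follows that these sides are edge-disjoint, since otherwise we could take the union of two of them as $N$.
This proves the claim.

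Now, in each hinged triple, let every side $\cl(ab)$ select one of $a,b$ that is the head of an arc inside that side.
If a vertex is selected twice, it is the owner.
By the claim, a vertex owns at most $2\ell k^2$ such triples.

Otherwise, name the vertices so that $\cl(bc)$ is a smallest side and selects $c$, and make $c$ the owner.
Then $\cl(bc)$ contains an arc $e$ with head $c$, and $\cl(ab)$ contains an arc $g$ with head $b$.
Fix $c$, $e$ and $0\leq i<\lambda$, and consider the triples of this kind with $2^i<|\cl(bc)|\leq2^{i+1}$.
The union $U$ of their sides $\cl(bc)$ is tight.

We show that $g$ enters $U$ for each of them.
If not, $g$ lies in one of the sides $\cl(b'c)$ that form $U$.
Then $\cl(ab)\cup\cl(b'c)$ is tight and contains $\cl(ca)$.
An edge of $\cl(ca)$ at $a$ is not in $\cl(ab)$, so $a\in\cl(b'c)$.
Thus $\cl(b'c)$ contains $a,b,c$, and hence all three sides.
Their union has at least $3\cdot2^i$ vertices, contradicting $|\cl(b'c)|\leq2^{i+1}$.

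So there are at most $\ell$ choices of $g$, and $g$ determines $b$.
The claim, applied at $b$ to $g$ and a fixed edge of $\cl(bc)$ at $b$, leaves at most $2\ell$ triples for each choice.
Hence $c$ owns at most $2\ell^2k\lambda$ triples of this kind.
\end{proof}

\subsection{A single tree}

Two vertices of a tree are \emph{separated} if the path between them is not rainbow.
The next lemma says that fingerprints cause errors only on separated pairs.

\begin{lemma}
\label{lem:tree}
Let $r\in V$, let $Z$ be a guard, and let $T$ be a tree on $V-r$. Write $[g]=\ev{z_r\xi_Z\,g}$.
For each $c\in V(r,Z)$ there is an orientation $T^c$ of $T$, with all its sources in the class of $c$, such that
\[
\ev{\zeta_{r,Z}\,\sigma_T}\geq
\frac12\sum_{c\in V(r,Z)}\ \sum_{(u,v)\in T^c}[z_cz_v(1-\hat z_u)]
-O(1/L)\sum_{a,b\ \mathrm{separated}}[z_az_b].
\]
\end{lemma}

\begin{proof}
The left-hand side is the sum of $[z(B)\sigma_T]$ over $B\in\BB(r,Z)$.
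Fix $B$, and root $T$ at a vertex $y\in B$.
A path is \emph{vertical} if it is part of a path ending at $y$.

\emph{Weights.}
For $c\in B$, let $N_c$ be the subtree of those vertices whose path to $c$ meets each class at most twice.
The \emph{pieces} are the components of $T[\bigcup_cN_c]$, together with all other vertices as singletons.
Any path meets $N_c$ in a subpath with at most four vertices of each class.
So a path within a piece has at most $4s$ vertices of each class.
Let $\Pi(a)$ be the piece of $a$. For $v\neq y$, put
\[
w^v_a=
\begin{cases}
\max\{0,\,1-\operatorname{dist}(v,\Pi(a))/L\}&\text{if $v$ is on the path from $a$ to $y$,}\\
0&\text{otherwise.}
\end{cases}
\]
Below, $u$ always denotes the parent of $v$. We have $w^v_v=1$ and $w^v_u=0$, and the following hold.
\begin{description}
\item[(W1)] If $\Pi(a)=\Pi(b)$ and $w^v_a\neq w^v_b$, then the edge $vu$ is on the path between $a$ and $b$.
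\item[(W2)] The edges $vu$ with $w^v_a>0$ form a vertical path $P_a$, which has at most $4s+L\leq2L$
vertices of each class.
\end{description}

\emph{Fingerprints.}
Take a heavy path decomposition of $T$ \cite{sleator}. This is a partition of its vertices into vertical paths
such that any vertical path meets at most $\lambda+1$ of them.
Along each of these paths, cut the vertices of each class into consecutive groups of size $2L$,
the last one possibly smaller.
Let the vertices of each group select distinct labels.
Define $\tilde z_v$ like $\hat z_v$, but with each cell replaced by its subcell for the label selected by $v$.
As an exception, put $\tilde z_v=z_v$ if $v$ is in the class of $r$; then $z_r\tilde z_v=0$.

Write $\tilde z_v=\sum_{a\in V-r}K_v(a)z_a$.
Then $K_v$ is supported on the class of $v$, with $K_v(v)=1$ and $0\leq K_v(a)\leq\delta$ for $a\neq v$.
By (W2), a path $P_b$ meets at most $2(\lambda+1)$ groups in the class of $a$.
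Each group has at most $2\lambda+1$ vertices $v$ with $K_v(a)>0$. Therefore
\begin{equation}
\sum_{v\in P_b,\ v\neq a}K_v(a)=O(\lambda^2\delta)=O(1/L)\qquad\text{for all } a,b.
\label{eq:load}
\end{equation}
For $c\in B$, one of $r,c$ lies in $Z^*$, so (T2) gives
\begin{equation}
0\leq[z_cz_a\tilde z_v]\leq[z_cz_a\hat z_v]\leq[z_cz_a].
\label{eq:sandwich}
\end{equation}

\emph{An identity.}
For each $c\in B$, we claim that
\[
\sigma_T=D_c+\sum_{v\neq y}(G_{v,c}+J_{v,c}+Q_v),
\]
where
\begin{align*}
D_c&=z_y-1+\sum_{v\neq y}w^v_c(z_v-z_u),\\
G_{v,c}&=(1-w^v_c)\,z_v(1-\tilde z_u)+w^v_c\,z_u(1-\tilde z_v),\\
J_{v,c}&=\sum_{a\neq v}K_v(a)(w^v_c-w^v_a)\,z_a\tilde z_u+\sum_{b\neq u}K_u(b)(w^v_b-w^v_c)\,z_b\tilde z_v,\\
Q_v&=\sum_{(a,b)\neq(v,u)}K_v(a)K_u(b)(w^v_a-w^v_b)\,z_az_b.
\end{align*}
If the omitted terms were included in the three sums of $J_{v,c}+Q_v$, the total would be zero, because
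$(w^v_c-w^v_a)+(w^v_b-w^v_c)+(w^v_a-w^v_b)=0$. Hence
\[
J_{v,c}+Q_v=(1-w^v_c)z_v\tilde z_u+w^v_cz_u\tilde z_v-z_uz_v.
\]
So $G_{v,c}+J_{v,c}+Q_v=z_v-z_uz_v-w^v_c(z_v-z_u)$, and the claim follows.
We multiply the identity by $z_c$, sum over $c\in B$, and estimate the four kinds of terms.

\emph{The terms $G_{v,c}$.}
In $T^c$, direct $vu$ towards $u$ if $w^v_c\geq1/2$, and towards $v$ otherwise.
The edges of the first kind form an initial segment of the path from $c$ to $y$, so only $c$ and $y$ can be sources.
By (\ref{eq:sandwich}), $\sum_v[z_cG_{v,c}]$ is at least the contribution of $c$ to the first term in the lemma.

\emph{The terms $D_c$.}
If $c=y$, then $z_cD_c=0$.
Otherwise $z_cz_y=0$, and along the path $c=v_0,\dots,v_m=y$ we get
\[
z_cD_c=-\sum_{0<i<m}(w^{v_{i-1}}_c-w^{v_i}_c)\,z_cz_{v_i}.
\]
Each difference lies in $[0,1/L]$. It is nonzero only if $v_i\notin\Pi(c)$, and then $v_i$ and $c$ are separated.

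\emph{The terms $J_{v,c}$.}
Consider a term of the first sum with a negative coefficient.
Then $a$ and $c$ are separated. Otherwise $\Pi(a)=\Pi(c)$, and by (W1) the rainbow path between them would
contain both $a$ and $v$, which are distinct vertices of one class.
Also $v\in P_a$.
In the same way, a negative coefficient in the second sum means that $b$ and $c$ are separated and $vu$ is an edge of $P_c$.
By (\ref{eq:load}) and (\ref{eq:sandwich}), the terms $D_c$ and $J_{v,c}$ together contribute at least
\begin{equation}
-O(1/L)\sum_{c\in B}\ \sum_{a\text{ separated from }c}[z_cz_a].
\label{eq:first}
\end{equation}

\emph{The terms $Q_v$.}
These do not depend on $c$. They therefore give multiples of $[z(B)z_az_b]$, which is non-negative by (T1).
A negative coefficient requires $w^v_a<w^v_b$. Then $a\neq v$, $b\neq u$, and $vu$ is an edge of $P_b$.
By (\ref{eq:load}), the negative coefficients of a given pair $(a,b)$ have total size $O(\delta/L)=O(1/(sL))$.

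Suppose that such a pair is not separated.
As before, (W1) shows that $\Pi(a)\neq\Pi(b)$.
Then $b$ is separated from every $c\in B$, for otherwise both $a$ and $b$ would lie in $N_c$.
By (T4), $\sum_{a\in V}[z(B)z_az_b]\leq s\sum_{c\in B}[z_cz_b]$.
So these pairs contribute another error of the form (\ref{eq:first}).
The remaining pairs contribute at least
\[
-O(1/(sL))\sum_{a,b\text{ separated}}[z(B)z_az_b].
\]

Finally we sum over $B$. The blocks are disjoint, and $\sum_B[z(B)z_az_b]\leq s[z_az_b]$ by (T4).
This gives the lemma.
\end{proof}

\subsection{Feasibility of Step 1}
\label{sec:feas}

For a pair or triple $Y$, let
\[
\mu(Y)=\max\{\ev{z_Y\xi_Z}\mid Z\text{ is a guard that meets }\cl(Y)\}.
\]
Let $M_2$ be the sum of $\mu$ over all pairs, and $M_3$ its sum over all hinged triples.
We first bound the errors by $M_2$ and $M_3$. Then we show that the slack pays for both.

Two distinct vertices of one class lie in opposite halves $Z,Z^*$ of that class, for some guard $Z$.
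On rainbow sets $\xi_Z+\xi_{Z^*}=1+\xi_{Z\cup Z^*}$, and so
\begin{equation}
\ev{z_Y}\leq\ev{z_Y\xi_Z}+\ev{z_Y\xi_{Z^*}}.
\label{eq:halves}
\end{equation}

For any guard $Z$, call $Y$ \emph{$Z$-bad} if $\cl(Y)$ meets $Z$ or is not rainbow.
In both cases $\ev{z_Y\xi_Z}\leq2\mu(Y)$; in the second case this follows from (\ref{eq:halves}).
Let $\err(r,Z)$ be the sum of $\ev{z_\tau\xi_Z}$ over the $Z$-bad triples $\tau\ni r$.
By Lemma \ref{lem:sides}, a $Z$-bad triple is hinged or contains a $Z$-bad pair $Y$.
By (T4), the sum of $\ev{z_\tau\xi_Z}$ over the triples $\tau\supset Y$ is at most $s\ev{z_Y\xi_Z}$.
Hence
\begin{equation}
\sum_r\err(r,Z)\leq6(sM_2+M_3)\qquad\text{for every guard }Z.
\label{eq:err}
\end{equation}

Now let $H$ be an $r$-tight multigraph that contains $F(V\setminus Z)$, and split it by Lemma \ref{lem:dec}(c).
If $a,b$ are separated in $T_i$, then $\{r,a,b\}$ is $Z$-bad.
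Indeed, if $M=\cl(rab)$ misses $Z$, then $S_H(M)\leq S_F(M)=0$.
By (\ref{eq:dec}), $T_i[M-r]$ is then connected, so $M$ contains the path between $a$ and $b$ and is not rainbow.

For $(u,v)\in R$, (T1) gives $\ev{\zeta_{r,Z}z_v(1-z_u)}\geq\ev{\zeta_{r,Z}z_v(1-\hat z_u)}$.
Let $H^c$ be the orientation $R\cup T_1^c\cup\dots\cup T_d^c$.
Then (\ref{eq:dec}) and Lemma \ref{lem:tree} give
\begin{equation}
\ev{\zeta_{r,Z}S_H}\geq\frac12\sum_{c\in V(r,Z)}\Gamma_c-O(1/L)\err(r,Z),
\label{eq:main}
\end{equation}
where
\[
\Gamma_c=\sum_{(u,v)\in H^c}\ev{z_r\xi_Zz_cz_v(1-\hat z_u)}.
\]
Every summand of $\Gamma_c$ is non-negative by (T2).

\begin{lemma}
\label{lem:pairs}
$\displaystyle\sum_r\ev{\zeta_{r,\emptyset}S_F}\geq M_2/4-O(1/L)(sM_2+M_3)$.
\end{lemma}

\begin{proof}
We use (\ref{eq:main}) with the empty guard and $H=F$.
Pairs within a class have $\mu=0$.
By (\ref{eq:err}), it therefore suffices to show that $\Gamma_c\geq\mu(rc)/4$ when $r$ and $c$ are in
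different classes and $\mu(rc)>0$.

Let $Y$ consist of $r$ and all vertices that have a directed path to $c$ in $F^c$. No arc enters $Y$.
Call a vertex \emph{near} if it is $r$ or has such a path with at most $s$ arcs.
We claim that some guard $Z$ contains a near vertex $x$ and satisfies $\ev{z_rz_c\xi_Z}\geq\mu(rc)/2$.

If $Y$ is not rainbow, then breadth-first search backwards from $c$ finds two near vertices in one class.
The claim follows from (\ref{eq:halves}) and $\mu(rc)\leq\ev{z_rz_c}$.
If $Y$ is rainbow, then all its vertices are near.
Each component of $T_i[Y-r]$ contains a source of $T_i^c$, and this source must be $c$.
So each $T_i[Y-r]$ is connected, and $Y$ is tight by (\ref{eq:dec}).
Thus $\cl(rc)\subseteq Y$, and we take the guard that attains $\mu(rc)$.

Since $\ev{z_rz_c\xi_Z}>0$, we have $x\neq r$.
Note that $z_v(1-\hat z_u)=z_v-\hat z_u+(1-z_v)\hat z_u$. So for every arc $(u,v)$, (T3) and (T4) give
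\[
\ev{z_rz_cz_v(1-\hat z_u)}
\geq\ev{z_rz_c\xi_Z\,z_v(1-\hat z_u)}
\geq\ev{z_rz_c\xi_Z(z_v-z_u-\delta)}.
\]
We sum this along a path from $x$ to $c$ with at most $s$ arcs. As $\xi_Zz_x=0$, we obtain
\[
\Gamma_c\geq(1-s\delta)\ev{z_rz_c\xi_Z}\geq\mu(rc)/4. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:hinges}
$\displaystyle\sum_r\sum_{Z\neq\emptyset}\ev{\zeta_{r,Z}S_F}\geq\Omega(1/\lambda)M_3-O(s\lambda/L)(sM_2+M_3)$.
\end{lemma}

\begin{proof}
Fix $r$ and $Z\neq\emptyset$.
Among the hinged triples that are owned by $r$ and whose closure meets $Z$,
let $\tau=\{r,a,b\}$ maximize $\ev{z_\tau\zeta_{r,Z}}$.
If there is no such triple, or the maximum is $0$, put $H_0=F(V\setminus Z)$.
Otherwise $\tau$ misses $Z$, and we obtain $H_0$ from $F(V\setminus Z)$ by adding a new edge $ab$.

The multigraph $H_0$ is $r$-sparse.
Indeed, a violating set $X$ would contain $\tau$, and $X\setminus Z$ would be tight for $F$.
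This is impossible because $\cl(\tau)$ meets $Z$.
Extend $H_0$ to an $r$-tight multigraph $H$.
On sets that miss $Z$, the difference $S_F-S_H$ is the sum of $z_uz_v$ over the edges added to $F(V\setminus Z)$.
By (T1), (\ref{eq:main}) and Lemma \ref{lem:own},
\[
\ev{\zeta_{r,Z}S_F}\geq
\Omega(1/\lambda)\sum_{\substack{\tau\text{ owned by }r\\ \cl(\tau)\cap Z\neq\emptyset}}\ev{z_\tau\zeta_{r,Z}}
-O(1/L)\err(r,Z).
\]

Now sum over $r$ and the $O(s\lambda)$ guards.
If $r$ owns $\tau$ and $Z$ attains $\mu(\tau)$, then every guard $Z'\supseteq Z$ meets $\cl(\tau)$,
and $\sum_{Z'\supseteq Z}\ev{z_\tau\zeta_{r,Z'}}\geq\mu(\tau)$ by (T4).
Together with (\ref{eq:err}), this proves the lemma.
\end{proof}

Lemmas \ref{lem:pairs} and \ref{lem:hinges} and the definition of $W$ give
\[
\ev{WS_F}\geq\Bigl(\frac14-O\Bigl(\frac sL\Bigr)\Bigr)M_2
+\Bigl(\Omega\Bigl(\frac1{s\lambda^2}\Bigr)-O\Bigl(\frac1L\Bigr)\Bigr)M_3.
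\]
Recall that $s\lambda^2\leq\gamma L$.
We fix $\gamma=\gamma(k)$ so small that both coefficients are non-negative.
This proves (\ref{eq:goal}), so Bob can perform Step 1.

\subsection{Correctness}

The expected output of Protocol D is $\sum_t\alpha_t\,t(X)/W(X)=S_F(X)$.
Extend the functions $t/W$ by zero to the sets that are not rainbow, and add the tests of Section \ref{sec:easy}.
We obtain $O(n^{19/5}\lambda^3)$ tests, and every $S_F$ is a non-negative combination of them.
Proposition \ref{prop:tests} now yields our main result.

\begin{theorem}
\label{thm:main}
Fix integers $k,\ell$ with $k<\ell\leq2k-1$.
For every simple graph $G=(V,E)$, the polytope $P_{k,\ell}(G)$ has an extended formulation of size
$O(|V|^{19/5}\log^3|V|)$.
\qed
\end{theorem}

The geometric mean of this bound and the bound $O(|E|^2)$ of \cite{ckww} shows that the
size $O(|V|^2|E|)$ in \cite{ikkko} can be replaced by $O(|V|^{19/10}|E|\log^{3/2}|V|)$ for every graph.

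\section{A lower bound: when the protocol is symmetric}

The protocol of \cite{ikkko}, with uniformly random roots, uses $O(n^4)$ tests,
and this family is closed under permutations of $V$. Our family is not, and this cannot be avoided.

Let $(k,\ell)=(2,3)$ and $G=K_n$ with $n$ large.
Suppose that a family $\TT$ as in Proposition \ref{prop:tests} is closed under permutations of $V$,
and that $|\TT|<\binom n4$.
A subgroup of the symmetric group of index less than $\binom n4$ contains all even permutations that fix
some set of at most three points pointwise \cite[Theorem 5.2B]{dixon}.
Apply this to the stabilizer of a test $t$.
It shows that on $4$-element sets, $t(X)=g_t(X\cap U_t)$ for some function $g_t$ and some set $U_t$ with $|U_t|\leq3$.

Start from a triangle $\Delta$, and repeatedly join a new vertex to both ends of an edge.
In this way we can build a Laman graph $F$ in which each $Y\subseteq\Delta$ extends to four tight
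$4$-element sets that meet $\Delta$ exactly in $Y$ and are pairwise disjoint outside $\Delta$.
Write $S_F=\sum_t\alpha_tt$, and put $f(X)=\sum_t\alpha_tg_t(X\cap U_t)$ for all $X\subseteq V$.
For each $t$, one of the four extensions of $Y$ avoids $U_t\setminus\Delta$, and $\alpha_tt$ vanishes on it.
Hence $f(Y)=0$ for all $Y\subseteq\Delta$.

Extend $S_F$ to all sets by its formula.
Then $S_F-f$ is a polynomial of degree at most $3$ in the $z_v$, and it vanishes on $4$-element sets.
For $Y\subseteq\Delta$, let $\phi(Y,m)$ be its average over all extensions of $Y$ by $m$ vertices outside $\Delta$.
This is a polynomial of total degree at most $3$ in $m$ and the three variables $z_v$ with $v\in\Delta$.
It satisfies $\phi(Y,0)=S_F(Y)$ and $\phi(Y,4-|Y|)=0$.
Since $\phi(Y,0)-\phi(Y,m)$ is divisible by $m$, the function $S_F(Y)/(4-|Y|)$ has degree at most $2$
in those three variables. Its alternating sum must therefore vanish, but
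\[
\sum_{Y\subseteq\Delta}(-1)^{|Y|}\frac{S_F(Y)}{4-|Y|}=-\frac34+3\cdot\frac13\neq0.
\]
This contradiction proves the following.

\begin{theorem}
For $P_{2,3}(K_n)$ with $n$ large, every family of tests as in Proposition \ref{prop:tests}
that is closed under permutations of the vertices has at least $\binom n4$ members.
\qed
\end{theorem}

Without symmetry a gap remains.
The Laman graphs in which a given vertex is adjacent to all others are the cones over spanning trees.
So the spanning tree polytope of $K_{n-1}$ is a face of $P_{2,3}(K_n)$, and the near-cubic lower bound of \cite{pp} applies.
The optimal exponent for $P_{2,3}(K_n)$ thus lies between $3$ and $19/5$, and we leave its value open.

\end{document}
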